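\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\tilde}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\CalM}{\mathcal M}
\newcommand{\CalA}{\mathcal A}
\newcommand{\CalL}{\mathcal L}
\newcommand{\eone}{\mathbf e_1}

\begin{document}

\title[Phonon coefficients from one temperature trace]{One surface temperature trace determines phonon velocities, lifetimes and interface reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linearized phonon transport equation for a film on a substrate of a different material, as it is used to interpret thermoreflectance experiments. The film is heated once, by a source that selects neither direction nor phonon frequency, and its surface temperature is recorded. We prove that this one function of time determines the joint distribution of group velocity, relaxation time and interface reflection coefficient over the modes of the film, even if the substrate is unknown. For a single branch with known dispersion relations and monotone film velocity, it determines the reflection coefficient and the relaxation times of both materials as functions of frequency. The results are global and hold at every Knudsen number, under an explicit nondegeneracy condition.
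\end{abstract}

\maketitle

\section{Introduction}

When a heated film cools through its substrate, can the effect of the interface be told apart from the scattering inside the two solids? In the phonon description the first is given by a reflection coefficient and the second by two relaxation times, all depending on the phonon frequency. A thermoreflectance experiment sees only a surface temperature, in which these functions are averaged together. Hua, Chen, Ravichandran and Minnich~\cite{HCRM} fit the interface coefficient to such data and supply the relaxation times as input. Mean free path spectroscopy~\cite{Minnich,Regner} aims at the scattering in the bulk, and Forghani and Hadjiconstantinou~\cite{FH} compute relaxation times in the presence of an unknown interface. The separation of the two effects is still named as a difficulty in the recent review~\cite{JCLY}.

We prove that exact data do separate them. We work with the transport model of~\cite{HCRM}, with a substrate of finite thickness, and we use one heating experiment. All material coefficients may be unknown, and so may the spectrum of the source. The surface temperature then determines the velocities, relaxation times and reflection coefficients of the modes of the film, up to a relabeling of the modes. With known dispersion relations it also determines the relaxation times of the substrate. The proof starts from the observation that the Laplace transform of the data is multivalued, because of the phonons that travel almost parallel to the layers. Its values on the successive sheets interpolate to a function of \emph{two} complex variables. In the new variable every mode has a resonance, produced by its repeated reflections between the surface and the interface. Near these resonances multiple scattering becomes negligible, and the modes can be read off one at a time.

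The closest earlier theorem is due to Li and Sun~\cite{LS}, whose paper is our starting point. They recover the reflection coefficient when the velocity and the relaxation time are known and are the same in both layers. They use the singular decomposition of Choulli and Stefanov~\cite{CS}, with a family of sources that concentrate in time, direction and frequency, and they leave realistic sources for future work. Optimization methods have been analyzed for the interface coefficient in~\cite{GLN} and for the relaxation time in~\cite{CGLW}. We know of no earlier uniqueness theorem for the simultaneous problem. In radiative transfer, isotropic sources and averaged measurements have been used to recover coefficients that depend on position~\cite{BJ,BM}. The single-measurement results obtained there by Carleman estimates~\cite{KP,MY} need a nonvanishing initial state and data resolved in angle. Two of our ingredients are classical. The logarithmic singularity of the slab kernel appears in the spectral theory of Lehner and Wing~\cite{LW}. Lemma~\ref{lem:indep} is a variant of an example of Rosenlicht~\cite{Ros}, and we derive it from a theorem of Ax~\cite{Ax}.

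Section~\ref{sec:setup} describes the model. Section~\ref{sec:apriori} introduces the two-variable system and estimates its solutions. The uniqueness theorems are stated and proved in Section~\ref{sec:theory}.

\section{Mathematical setup}\label{sec:setup}

The phonon modes are labeled by $\omega\in\Omega$, where $\Omega$ is a finite disjoint union of compact intervals, one for each polarization. The index $j=1$ refers to the film and $j=2$ to the substrate. Layer $j$ has thickness $d_j$, group velocity $v_j(\omega)$, relaxation time $\tau_j(\omega)$ and modal heat capacity $\xi_j(\omega)$. Put
\[
 \ell_j=\frac{d_j}{v_j},\qquad \sigma_j=\frac1{\tau_j},\qquad
 p_j=\frac{\sigma_j\xi_j}{\int_\Omega\sigma_j\xi_j\dd\omega}.
\]
In each layer, $x\in[0,1]$ is the distance \emph{from the interface} divided by $d_j$, and $\mu\in[-1,1]$ is the direction cosine along this axis. The deviation of the energy distribution from equilibrium is $\xi_ju_j$. The linearized equations are
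\begin{equation}\label{eq:pde}
\begin{split}
 &\partial_tu_j+\frac{\mu}{\ell_j}\partial_xu_j=\sigma_j(T_j-u_j)+\delta_{j1}\,q(\omega)\chi(x)\phi(t),\qquad u_j|_{t=0}=0,\\
 &T_j(t,x)=\frac12\int_\Omega\int_{-1}^1p_j\,u_j\dd\mu\dd\omega .
\end{split}
\end{equation}
Here $T_j$ is the temperature rise, and its definition expresses conservation of energy in collisions. The source has time profile $\phi$, depth profile $\chi$ and spectrum $q$. A constant $q$ means that heat is deposited with the equilibrium spectrum. Optical absorption gives an exponential $\chi$, largest at the surface $x=1$.

The surface of the film reflects specularly, and the back of the substrate is a heat sink:
\begin{equation}\label{eq:outer}
 u_1(t,1,-\mu,\omega)=u_1(t,1,\mu,\omega),\qquad u_2(t,1,-\mu,\omega)=0,\qquad\mu>0.
\end{equation}
The interface is elastic and diffuse. With $a_j(t,\omega)=2\int_0^1\mu\,u_j(t,0,-\mu,\omega)\dd\mu$, it emits
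\begin{equation}\label{eq:interface}
 u_j(t,0,\mu,\omega)=b_j(t,\omega)\quad(\mu>0),\qquad
 b_1=\eta a_1+(1-\eta)a_2,\qquad b_2=\theta a_1+(1-\theta)a_2 .
\end{equation}
The function $\eta(\omega)$ is the reflection coefficient, and detailed balance gives $\theta=(1-\eta)\xi_1v_1/(\xi_2v_2)$. Apart from the finite substrate, this is the model without mode conversion of~\cite[Section III]{HCRM}. The model of~\cite{LS} differs from it in having a nonreflecting surface and a specular interface.

A \emph{sample} is a collection $(\Omega,d_j,v_j,\tau_j,\xi_j,\eta,q)$ in which all the functions are positive and of class $C^2$ on $\Omega$, with $\eta<1$ and $\theta\le1$. Quantities belonging to a second sample carry a tilde. The profiles $\chi$ and $\phi$ are fixed throughout. We assume that $\chi\in C^1[0,1]$ is positive and nondecreasing, and that $\phi$ is a nonzero element of $L^\infty(0,\infty)$. We write $\bar\chi=\int_0^1\chi\dd x$. The measurement is the function
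\[
 t\mapsto T_1(t,1),\qquad t>0 .
\]
The following statement summarizes Theorems~\ref{thm:blind} and~\ref{thm:labeled}.

\begin{thm}[Main Theorem]
Among samples for which $v_1'$, $\eta'$ and $(\eta/v_1^2)'$ are nonzero almost everywhere, the measurement determines the joint distribution of $(d_1/v_1,\tau_1,\eta)$ under the measure $p_1q\dd\omega$. If $\Omega$ is an interval, $v_1$ is monotone, and $d_1,v_j,\xi_j$ are known, then it determines the four functions $\eta$, $\tau_1$, $\tau_2$ and $q$.
\end{thm}

\section{A priori estimates}\label{sec:apriori}

We first write the problem as a system of integral equations. Let $E_n(X)=\int_0^1\mu^{n-2}e^{-X/\mu}\dd\mu$ be the exponential integrals. Recall that $E_{n+1}'=-E_n$, that $E_3(0)=1/2$, and that
\begin{equation}\label{eq:log}
 E_n(X)+\frac{(-X)^{n-1}}{(n-1)!}\log X\quad\text{is entire, and real on the real axis.}
\end{equation}
For $\Re X\ge0$ we have the standard bounds
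\begin{equation}\label{eq:En}
 |E_1(X)|\le C\log\Big(1+\frac1{|X|}\Big),\qquad |E_2(X)|+|E_3(X)|\le\frac{C}{1+|X|},\qquad
 E_n(X)=\frac{e^{-X}}X+O(|X|^{-2}),
\end{equation}
the last one for $|X|\ge1$.

Let $s$ be the Laplace variable and $\lambda_j=(s+\sigma_j)\ell_j$. We introduce an additional parameter $z\in\C$ and set
\begin{equation}\label{eq:kernels}
\begin{aligned}
 \Gamma_1&=E_2(\lambda_1x)+E_2(\lambda_1(2-x))+2z\lambda_1, &\Gamma_2&=E_2(\lambda_2x)+z\lambda_2x,\\
 \Pi_1&=E_1(\lambda_1|x-x'|)+E_1(\lambda_1(2-x-x'))-2z,\quad &\Pi_2&=E_1(\lambda_2|x-x'|)-z,\\
 R&=2E_3(2\lambda_1)-4z\lambda_1^2 .
\end{aligned}
\end{equation}
The physical kernels are those with $z=0$. By~\eqref{eq:log}, the others arise from them when $\log\lambda_j$ is replaced by $\log\lambda_j+z$. Define
\begin{gather*}
 K_jT(x)=\frac12\int_\Omega p_j\sigma_j\ell_j\int_0^1\Pi_j\,T(x')\dd x'\dd\omega,\qquad
 I_jb(x)=\frac12\int_\Omega p_j\Gamma_j\,b\dd\omega,\qquad
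 J_jT(\omega)=2\sigma_j\ell_j\int_0^1\Gamma_j\,T\dd x,\\
 F(x)=\frac12\int_\Omega p_1q\ell_1\int_0^1\Pi_1\,\chi(x')\dd x'\dd\omega,\qquad
 f(\omega)=2q\ell_1\int_0^1\Gamma_1\,\chi\dd x .
\end{gather*}
Take the Laplace transform of~\eqref{eq:pde}--\eqref{eq:outer}, divide by $\hat\phi(s)$, and integrate along characteristics. This gives, with $z=0$,
\begin{equation}\label{eq:sys}
 T_j=K_jT_j+I_jb_j+\delta_{j1}F,\qquad a_1=Rb_1+J_1T_1+f,\qquad a_2=J_2T_2 .
\end{equation}
We consider~\eqref{eq:sys} and~\eqref{eq:interface} for general $z$. Write $K,I,J$ for the diagonal operators acting on pairs, and $\eone=(1,0)$. If $1-\eta R$ has no zero on $\Omega$, then $b=G(JT+f\eone)$, where
\[
 G=\begin{pmatrix}\eta P&(1-\eta)P\\ \theta P&1-\theta+\theta(1-\eta)RP\end{pmatrix},\qquad P=\frac1{1-\eta R}.
\]
The factor $P$ sums the round trips of a phonon in the film. The system becomes
\begin{equation}\label{eq:fred}
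 (1-K-IGJ)T=F\eone+IGf\eone\qquad\text{in }C[0,1]^2 .
\end{equation}
The operators $K$ and $J$ are compact, since their kernels are continuous up to logarithmic singularities. We call $(s,z)$ \emph{regular} if $1-\eta R$ has no zero and the operator in~\eqref{eq:fred} is invertible. At regular points we put
\[
 \CalM(s,z)=T_1(1),\qquad H(s)=\CalM(s,0).
\]

\begin{prop}\label{prop:forward}
The point $(s,0)$ is regular whenever $\Re s\ge0$, and $H$ is holomorphic near this closed half-plane. Problem~\eqref{eq:pde}--\eqref{eq:interface} has a unique mild solution of at most exponential growth. For large $\Re s$, the Laplace transform of the measurement is $H(s)\hat\phi(s)$.
\end{prop}

\begin{proof}
Let $z=0$. The moduli of the kernels for $\Re s\ge0$ are bounded by the positive kernels at $s=0$, and the latter satisfy
\[
 K_11+I_11=1,\qquad R+J_11=1,\qquad K_21+I_21<1,\qquad J_21<1 .
\]
In particular $|\eta R|<1$. Take a solution with $F=f=0$, and suppose that the maximum $m$ of all $|T_j|$ and $|b_j|$ is positive. Then $|a_1|\le m$, while $|T_2|<m$ and $|a_2|<m$. Since $\eta<1$ we get $|b_1|<m$, and then in turn $|T_1|<m$, $|a_1|<m$ and $|b_2|<m$. This is a contradiction. The Fredholm alternative gives regularity, and holomorphy follows from that of the kernels.

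In the time domain, \eqref{eq:sys} is a system of convolution equations with positive kernels. In the supremum norm with weight $e^{-s_0t}$, each convolution operator is bounded by the norm of its Laplace transform at $s_0$. We have $\|I\|\le1$, while $\|K\|,\|J\|,\|R\|\to0$ as $s_0\to+\infty$. For large $s_0$ the system is therefore a contraction in the norm $\max(\frac12\|T\|,\|b\|)$. This gives the mild solution, and its Laplace transform solves~\eqref{eq:sys} with the sources multiplied by $\hat\phi$.
\end{proof}

Thus two samples have the same measurement if and only if $H=\tilde H$. On the imaginary axis, $H$ is the response to time-periodic heating. So $H=\tilde H$ also follows if the periodic responses agree on a set of modulation frequencies with a finite accumulation point.

We shall use $z$ on the scale $s^{-2}$. Put
\begin{equation}\label{eq:w}
 z=-\frac{w}{4s^2},\qquad M(s,w)=\CalM(s,z),\qquad\text{so that}\quad R=2E_3(2\lambda_1)+w\ell_1^2\Big(1+\frac{\sigma_1}s\Big)^2 .
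\end{equation}
The next proposition shows that scattering is then a small correction. Its statement involves
\begin{gather*}
 \epsilon=\frac{\log|s|}{|s|},\qquad N=1+\int_\Omega|P|\dd\omega,\qquad
 D=p_1\Big(\frac{e^{-\lambda_1}}{\ell_1}-\frac{w\ell_1}4\Big),\qquad \gamma=q\big(\chi(0)-w\ell_1^2\bar\chi\big),\\
 \CalA(\omega,\omega')=\sigma_2(\omega)\ell_2(\omega)p_2(\omega')\int_0^1\!\!\int_0^1\frac{\mu\mu'\dd\mu\dd\mu'}{\ell_2(\omega)\mu'+\ell_2(\omega')\mu}.
\end{gather*}

\begin{prop}\label{prop:est}
Fix $w_0>0$. There is $c>0$ such that the following holds whenever $\Re s\ge0$, $|s|\ge2$, $|w|\le w_0$, the function $1-\eta R$ has no zero, and $N\epsilon\le c$.

\smallskip\noindent
(a) The point is regular, and
\begin{equation}\label{eq:main}
 s^2\big(M(s,w)-M_0(s,w)\big)=\int_\Omega D\,\eta\gamma P\dd\omega+O(N^2|s|\epsilon^2).
\end{equation}
Here $M_0(s,\cdot)$ is holomorphic on the whole disc $|w|\le w_0$, and $|\partial_wM_0|\le C|s|^{-2}$.

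\smallskip\noindent
(b) If a second sample has the same $\Omega,\ell_1,\sigma_1,p_1,q,\eta,\theta$, then
\begin{equation}\label{eq:diff}
 s^3(M-\tilde M)=\int_\Omega\!\int_\Omega\big[(1-\eta)DP\big](\omega)\,(\CalA-\tilde\CalA)(\omega,\omega')\,\big[\theta\gamma P\big](\omega')\dd\omega'\dd\omega+O(N^3|s|\epsilon^2).
\end{equation}
The constants depend only on $w_0$, $\chi$ and the samples.
\end{prop}

\begin{proof}
(a) Let $\varrho(x)=(1+|s|x)^{-1}$. By~\eqref{eq:En} and $|z|\le C|s|^{-2}$,
\[
 |\Gamma_j|\le C\varrho(x),\qquad|\Pi_j|\le C\log\Big(1+\frac1{|s||x-x'|}\Big).
\]
Consequently
\begin{equation}\label{eq:norms}
 \|K\|_{L^\infty\to L^\infty}+\|J\|_{L^\infty\to L^\infty}+\|F\|_{L^\infty}\le C\epsilon,\qquad |Ib(x)|\le C\varrho(x)\|b\|_{L^1},\qquad\|G\|_{L^\infty\to L^1}\le CN .
\end{equation}
Hence $\|K+IGJ\|\le CN\epsilon$, which gives regularity for small $c$.

The bound $\|K\|\le C\epsilon$ also holds in the norm $\sup|T|/\varrho$. To see this, split $\int|\Pi_j|\varrho(x')\dd x'$ into two parts. The set where $\varrho(x')\le2\varrho(x)$ contributes at most $C\epsilon\varrho(x)$. On its complement $|s||x-x'|\ge1/(2\varrho(x))$, so that $|\Pi_j|\le C\varrho(x)$, and we use $\int\varrho\le C\epsilon$.

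Now eliminate $T$ from~\eqref{eq:sys}. With
\[
 B=J(1-K)^{-1}I,\quad f^*=f+J_1(1-K_1)^{-1}F,\quad M_0=[(1-K_1)^{-1}F](1),\quad \CalL b_1=[(1-K_1)^{-1}I_1b_1](1),
\]
we have
\begin{equation}\label{eq:b}
 b=G(Bb+f^*\eone),\qquad M=M_0+\CalL b_1,\qquad\|B\|_{L^1\to L^\infty}\le C\epsilon .
\end{equation}
Both $\partial_wF$ and $\partial_wK_1$ are $O(|s|^{-2})$, which proves the claim about $M_0$. The weighted bound on $K$ gives $|\CalL b_1-I_1b_1(1)|\le C\epsilon|s|^{-1}\|b_1\|_{L^1}$. Since $\Gamma_1=2E_2(\lambda_1)+2z\lambda_1$ at $x=1$, it follows that
\begin{equation}\label{eq:obs}
 \CalL b_1=\frac1s\int_\Omega Db_1\dd\omega+O\big(\epsilon|s|^{-1}\|b_1\|_{L^1}\big).
\end{equation}
Next, $\Gamma_1=-\lambda_1^{-1}\partial_x[E_3(\lambda_1x)-E_3(\lambda_1(2-x))]+2z\lambda_1$, and an integration by parts yields
\[
 \int_0^1\Gamma_1\chi\dd x=\frac{\chi(0)}{2\lambda_1}+2z\lambda_1\bar\chi+O(\epsilon|s|^{-1}).
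\]
Together with~\eqref{eq:norms} this gives $f^*=\gamma/s+O(\epsilon^2)$. From~\eqref{eq:b} we now obtain
\begin{equation}\label{eq:b0}
 \|b\|_{L^1}\le CN|s|^{-1},\qquad \|b-s^{-1}(\eta\gamma P,\ \theta\gamma P)\|_{L^1}\le CN^2\epsilon^2 .
\end{equation}
Inserting~\eqref{eq:b0} into~\eqref{eq:obs} proves~\eqref{eq:main}.

(b) As operators from $L^1$ to $L^\infty$, $B_2=J_2I_2+O(\epsilon^2)$. The kernel of $J_2I_2$ is
\[
 \sigma_2(\omega)\ell_2(\omega)p_2(\omega')\int_0^1\Gamma_2(x,\omega)\Gamma_2(x,\omega')\dd x .
\]
Dropping the terms that contain $z$ and extending the integral to $(0,\infty)$ changes it by $O(\epsilon^2)$. Moreover,
\[
 \int_0^\infty E_2(\lambda x)E_2(\lambda'x)\dd x=\int_0^1\!\!\int_0^1\frac{\mu\mu'\dd\mu\dd\mu'}{\lambda\mu'+\lambda'\mu},\qquad\Re\lambda,\ \Re\lambda'>0 .
\]
Thus $B_2=s^{-1}\CalA+O(\epsilon^2)$, where $\CalA$ acts as an integral operator. The two samples share $G$, $B_1$, $f^*$, $M_0$ and $\CalL$. Hence $M-\tilde M=\CalL(b_1-\tilde b_1)$ and $b-\tilde b=(1-GB)^{-1}G(B-\tilde B)\tilde b$. By~\eqref{eq:b0},
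\[
 \big\|b_1-\tilde b_1-s^{-2}(1-\eta)P\,(\CalA-\tilde\CalA)(\theta\gamma P)\big\|_{L^1}\le CN^3\epsilon^2|s|^{-1},
\]
and~\eqref{eq:diff} follows from~\eqref{eq:obs}.
\end{proof}

\section{Reconstruction theory}\label{sec:theory}

In this section $\ell,\sigma,\lambda$ without an index refer to the film.

\subsection{Reconstruction strategy and results}

For large $|s|$, formula~\eqref{eq:w} gives $P\approx(1-\eta\ell^2w)^{-1}$. The mode $\omega$ therefore resonates at $w=e^{-h(\omega)}$, where
\[
 h=\log(\eta\ell^2).
\]
We approach such a point to within $O(1/|s|)$, with $s$ on the imaginary axis. The finitely many resonant modes then produce oscillations in $s$, whose frequencies and amplitudes contain their coefficients. We use the following nondegeneracy assumptions.
\begin{itemize}
\item[(A1)] The film is dispersive: $v_1'\ne0$ almost everywhere in $\Omega$.
\item[(A2)] $\eta'\ne0$ and $(\eta/v_1^2)'\ne0$ almost everywhere in $\Omega$.
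\end{itemize}
Both hold if $v_1'<0<\eta'$, that is, if phonons of higher frequency are slower and more strongly reflected. For real-analytic coefficients they say only that none of $v_1$, $\eta$, $\eta/v_1^2$ is constant on a branch.

\begin{thm}\label{thm:blind}
Let two samples satisfy (A1)--(A2) and give the same measurement. Then for every continuous function $\Psi$ on $(0,\infty)^3$,
\begin{equation}\label{eq:law}
 \int_\Omega\Psi(\ell_1,\tau_1,\eta)\,p_1q\dd\omega=\int_{\tilde\Omega}\Psi(\tilde\ell_1,\tilde\tau_1,\tilde\eta)\,\tilde p_1\tilde q\dd\omega .
\end{equation}
\end{thm}

The model is invariant under reparametrization of $\Omega$, so a joint distribution is the natural object when nothing labels the modes. Suppose that $q$ is constant and $d_1$ is known. Multiplying the measure by $\tau_1$ and normalizing, we obtain the joint law of $(v_1,\tau_1,\eta)$ under the probability measure proportional to $\xi_1\dd\omega$. In particular the measurement determines the mean free path spectrum of the film,
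\[
 \Lambda\longmapsto\int_{\{v_1\tau_1\le\Lambda\}}\xi_1v_1^2\tau_1\dd\omega\Big/\int_\Omega\xi_1v_1^2\tau_1\dd\omega ,
\]
without any knowledge of its dispersion relation. When the dispersion relation is known, it labels the modes and we get pointwise statements.

\begin{thm}\label{thm:labeled}
Let two samples give the same measurement. Suppose that $\Omega=\tilde\Omega$ is an interval, that $\ell_1=\tilde\ell_1$ is monotone, and that (A1) holds.

\smallskip\noindent
(a) Then $\eta=\tilde\eta$.

\smallskip\noindent
(b) If (A2) also holds, then $\tau_1=\tilde\tau_1$ and $p_1q=\tilde p_1\tilde q$.

\smallskip\noindent
(c) If moreover $v_j=\tilde v_j$ and $\xi_j=\tilde\xi_j$ for $j=1,2$, then $q=\tilde q$ and $\tau_2=\tilde\tau_2$.
\end{thm}

Some nondegeneracy is necessary here. If all coefficients other than the $\tau_j$ are constant, reflecting the interval $\Omega$ changes the $\tau_j$ and preserves the measurement.

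The proofs have three steps. Proposition~\ref{prop:two} shows that the measurement determines $M(s,w)$. Proposition~\ref{prop:res} computes the contribution of the resonant modes. Proposition~\ref{prop:level} separates these modes from each other.

\subsection{The second variable}

We use the meromorphic Fredholm theorem~\cite[Theorem XIII.13]{RS} in the following form. Let $\mathcal K$ be a meromorphic family of compact operators on a connected Riemann surface, whose principal parts have coefficients of finite rank. If $1-\mathcal K$ is invertible at one point, then it is invertible outside a discrete set and its inverse is meromorphic.

\begin{prop}\label{prop:two}
Suppose $H=\tilde H$. There are $s_1,C_0>0$ such that $M(s,w)=\tilde M(s,w)$ whenever $\Re s\ge0$, $|s|\ge s_1$, $|\Im w|>C_0/|s|$, and the point is regular for both samples.
\end{prop}

\begin{proof}
\emph{Step 1: the values $z=2\pi in$.} Let $\Sigma=[-\sigma^*,-\sigma_*]\subset(-\infty,0)$ contain the ranges of all $-\sigma_j$ and $-\tilde\sigma_j$. The functions $\log\lambda_j$ are holomorphic on the universal cover of $\C\setminus\Sigma$, with values in $C(\Omega)$. By~\eqref{eq:log}, the physical $K,I,J,R,F,f$ continue holomorphically to this cover. After $n$ counterclockwise turns around $\Sigma$, each $\log\lambda_j$ has increased by $2\pi in$. The kernels have then become those of~\eqref{eq:kernels} with $z=2\pi in$.

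We need a path along which $1-\eta R$ does not vanish. Fix $n\ge1$ and $s_0>0$. Starting from $s_0$, go $n$ times counterclockwise around the rectangle with vertices $s_0\pm i\delta$ and $-\sigma^*-1\pm i\delta$. Along this path $\lambda$ is bounded, $|\Im\lambda|\le C\delta$ and $0\le\arg\lambda\le2\pi n$. Suppose that for a sequence $\delta\to0$ the equation $2\eta E_3(2\lambda)=1$ holds at some point of the path and some $\omega$. Along a subsequence, $\omega$, $|\lambda|$ and $\arg\lambda$ converge. In the limit $2E_3(2\lambda)=1/\eta>1$, and either $\lambda=0$ or $\arg\lambda=k\pi$ for an integer $k\ge0$. If $\lambda=0$ or $k=0$, then $2E_3(2\lambda)\le1$. Otherwise \eqref{eq:log} gives $\Im\,2E_3(2\lambda)=-4k\pi|\lambda|^2\ne0$. Both cases are impossible.

So for small $\delta$ the matrices $G$ and $\tilde G$ are holomorphic on a connected neighborhood of the lifted path. By Proposition~\ref{prop:forward} and the Fredholm theorem, $H$ and $\tilde H$ continue meromorphically to this neighborhood, and they remain equal. Since $s_0$ and $n$ are arbitrary, there is a countable set $S\subset(0,\infty)$ with the following property. For $s\in(0,\infty)\setminus S$ and all $n\ge1$, the point $(s,2\pi in)$ is regular for both samples and
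\begin{equation}\label{eq:sheets}
 \CalM(s,2\pi in)=\tilde\CalM(s,2\pi in).
\end{equation}

\emph{Step 2: interpolation in $z$.} Fix such an $s$. The function $1-\eta R$ is affine in $z$ with real coefficients, and its slope $4\eta\lambda^2$ is bounded away from zero. So its zeros lie in a real interval $[-C,C]$, for all $\omega$ and both samples. The functions $P$ and $RP$, and hence $G$, are holomorphic on $(\C\cup\{\infty\})\setminus[-C,C]$, including at infinity. The operators $K,I,J$ are affine in $z$, and by~\eqref{eq:kernels} their coefficients of $z$ have finite rank. Therefore $K+IGJ$ is meromorphic at $z=\infty$ with a principal part of finite rank.

By the Fredholm theorem, $\CalM(s,\cdot)-\tilde\CalM(s,\cdot)$ is meromorphic on $(\C\cup\{\infty\})\setminus[-C,C]$. By~\eqref{eq:sheets} its zeros accumulate at the interior point $\infty$. Hence it vanishes identically.

\emph{Step 3: complex $s$.} Let $\Re s\ge0$ and $|s|\ge2$. By~\eqref{eq:w}, the zeros of $1-\eta R$ are
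\[
 w=\frac{\eta^{-1}-2E_3(2\lambda)}{\ell^2(1+\sigma/s)^2}=e^{-h}+O(|s|^{-1}).
\]
Choose $C_0$ so that they satisfy $|\Im w|\le C_0/|s|$ for both samples. Let $|w\mp i|\le\frac12$ and $|s|\ge s_1$, with $s_1>2C_0$ large. Then $N$ and $\tilde N$ are bounded, and the point is regular by Proposition~\ref{prop:est}. For such $w$, the function $M-\tilde M$ is holomorphic in $s$ and vanishes for real $s\notin S$. So it vanishes for all these $s$. Finally, fix $s$ and apply the Fredholm theorem and the identity theorem in each half-plane $\pm\Im w>C_0/|s|$.
\end{proof}

\subsection{The resonant modes}

Assume (A1). We call $\kappa\in\R$ \emph{admissible} if the level set $Z_\kappa=h^{-1}(\kappa)$ contains no endpoint of $\Omega$ and $h'\ell'\ne0$ on $Z_\kappa$. The set $Z_\kappa$ is then finite, possibly empty. Almost every $\kappa$ is admissible, by Sard's theorem and because $h$ maps null sets to null sets. On $Z_\kappa$ define
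\begin{equation}\label{eq:abr}
 \alpha=\frac{2\ell'}{h'},\qquad\beta=\frac{\alpha\eta}{\ell},\qquad r=(\alpha-\ell)\sigma,\qquad\text{and note that}\quad\alpha-\ell=-\frac{\ell\eta'}{\eta h'} .
\end{equation}

Let $\Theta(X)=\sum_{n\ge1}n^{n-1}X^n/n!$ be the tree function. It solves $\Theta e^{-\Theta}=X$ and extends holomorphically to $\C\setminus[1/e,\infty)$; see~\cite{CGHJK}. Lagrange inversion gives
\begin{equation}\label{eq:lagrange}
 \sum_{n\ge0}\frac{(n+a)^n}{n!}X^n=\frac{e^{a\Theta(X)}}{1-\Theta(X)},\qquad|X|<1/e .
\end{equation}
Put $\mathcal V_\beta(Y)=Ye^{\Theta(\beta Y^2)/2}$, so that $\beta\mathcal V_\beta(Y)^2=\Theta(\beta Y^2)$. For real $y$, real $\zeta$ of large modulus and $\omega\in Z_\kappa$, set
\begin{equation}\label{eq:V}
 Y=e^{r-|\alpha\zeta|/2}\,e^{-iy\ell},\qquad V=\mathcal V_\beta(Y).
\end{equation}

\begin{prop}\label{prop:res}
Let (A1) hold, let $\kappa$ be admissible, and fix a real $\zeta$ with $|\zeta|$ sufficiently large. Put
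\begin{equation}\label{eq:path}
 s=iy,\qquad w=e^{-\kappa+i\zeta/y},\qquad y\to+\infty .
\end{equation}
Then $N=O(\log y)$, and $|\beta Y^2|<1/e$ at the points of $Z_\kappa$ where $\alpha\zeta>0$. For $\nu\in\{0,1\}$,
\begin{equation}\label{eq:res}
 \int_\Omega\psi\,e^{-\nu\lambda}P\dd\omega=\Lambda_\nu(\psi)+2\pi i\sgn(\zeta)\sum_{\omega\in Z_\kappa,\ \alpha\zeta>0}\frac{\psi}{|h'|}\,\frac{V^\nu}{1-\beta V^2}+o(1),
\end{equation}
uniformly for $\psi$ in bounded subsets of $C^1(\Omega)$. Here $\Lambda_\nu$ is a bounded functional on $C^1(\Omega)$ that does not depend on $y$.
\end{prop}

\begin{proof}
By~\eqref{eq:En} and~\eqref{eq:w}, uniformly on $\Omega$,
\begin{equation}\label{eq:etaR}
 \eta R=e^{h-\kappa}\Big[1+\frac iy\big(\zeta-2\sigma-Ae^{-2iy\ell}\big)\Big]+O(y^{-2}),\qquad A=e^\kappa\ell^{-3}e^{-2\sigma\ell}.
\end{equation}
Take $|\zeta|\ge1+2\max(\sigma+A)$. Looking at the real and imaginary parts separately, we find $|1-\eta R|\ge c(|h-\kappa|+y^{-1})$ for large $y$. Since $h'\ne0$ on $Z_\kappa$, this gives $N=O(\log y)$. The denominator of $P_\infty=(1-e^{h-\kappa+i\zeta/y})^{-1}$ obeys the same lower bound, and so
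\begin{equation}\label{eq:dom}
 |P-P_\infty|\le\frac{Cy}{(1+y|h-\kappa|)^2}.
\end{equation}

We first prove~\eqref{eq:res} for a fixed $\psi$ in the H\"older space $C^{1/2}(\Omega)$. Call a term \emph{slow} if it has the form $\int e^{-i\nu y\ell}g_y\dd\omega$ with $g_y$ convergent in $L^1$. A slow term has a limit. For $\nu=1$ the limit is zero by the Riemann--Lebesgue lemma, since (A1) makes the image of $\dd\omega$ under $\ell$ absolutely continuous. The part of the integral outside a neighborhood of $Z_\kappa$ is slow.

Now fix $\omega_0\in Z_\kappa$, and let a subscript $0$ denote the value at $\omega_0$. Use the local coordinate $t=2(\ell-\ell_0)/\alpha_0$, for $|t|<\delta$. Then $h-\kappa=t+O(t^2)$, and the contribution of this neighborhood is
\[
 e^{-i\nu y\ell_0}\int_{-\delta}^\delta g(t)\,e^{-i\nu\alpha_0yt/2}\,P\dd t,\qquad g=\psi e^{-\nu\sigma\ell}\Big|\frac{{\rm d}\omega}{{\rm d}t}\Big|,\qquad g(0)=\frac{\psi_0e^{-\nu\sigma_0\ell_0}}{|h_0'|}.
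\]
Write
\[
 gP=\Big[gP_\infty+\frac{g(0)}{t+i\zeta/y}\Big]-\frac{g(0)}{t+i\zeta/y}+g\,(P-P_\infty).
\]
Since $1/P_\infty=-(t+i\zeta/y)+O(t^2+y^{-2})$, the bracket is $O(|t|^{-1/2})$. It converges for $t\ne0$, so it gives a slow term. In the other two terms put $X=yt$. With $\zeta'=\zeta-2\sigma_0$ and
\[
 \Delta(X)=X+i\zeta'-iA_0e^{-2iy\ell_0}e^{-i\alpha_0X},
\]
formula~\eqref{eq:etaR} shows that $P/y+1/\Delta(X)\to0$ and $P_\infty/y\to-1/(X+i\zeta)$ for each fixed $X$. Both $(P-P_\infty)/y$ and $1/\Delta-1/(X+i\zeta)$ are $O((1+X^2)^{-1})$, the first by~\eqref{eq:dom}. By dominated convergence, the two terms together contribute
\begin{equation}\label{eq:model}
 -\frac{\psi_0}{|h_0'|}e^{-\nu\lambda_0}\lim_{L\to\infty}\int_{-L}^L\frac{e^{-i\nu\alpha_0X/2}}{\Delta(X)}\dd X+o(1).
\end{equation}

Because $|\zeta'|\ge2A_0$, we may expand $1/\Delta$ in powers of $A_0$ and integrate term by term. Let $m=n+\nu/2>0$. Since $\zeta'$ has the sign of $\zeta$, the residue theorem gives
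\[
 \int_\R\frac{e^{-im\alpha_0X}}{(X+i\zeta')^{n+1}}\dd X=
 \begin{cases}-2\pi i\sgn(\zeta)\,\dfrac{(-im\alpha_0)^n}{n!}\,e^{-m\alpha_0\zeta'},&\alpha_0\zeta>0,\\[4pt]0,&\alpha_0\zeta<0.\end{cases}
\]
The term $n=\nu=0$ is a constant. On $Z_\kappa$ we have $A=\eta e^{-2\sigma\ell}/\ell$. Hence, if $\alpha_0\zeta>0$,
\[
 e^{-\lambda_0-\alpha_0\zeta'/2}=Y_0,\qquad\alpha_0A_0e^{-2iy\ell_0}e^{-\alpha_0\zeta'}=\beta_0Y_0^2,\qquad|\beta_0Y_0^2|\le\frac{A_0}{e|\zeta'|}\le\frac1{2e}.
\]
Up to a constant multiple of $\psi_0$, the main term of~\eqref{eq:model} is therefore zero if $\alpha_0\zeta<0$, and otherwise it is
\[
 2\pi i\sgn(\zeta)\frac{\psi_0}{|h_0'|}\,Y_0^\nu\sum_{n\ge0}\frac{(n+\nu/2)^n}{n!}(\beta_0Y_0^2)^n .
\]
Using~\eqref{eq:lagrange} and collecting all constants in $\Lambda_\nu(\psi)$, we obtain~\eqref{eq:res}.

The error functionals are uniformly bounded on $C^{1/2}$ and tend to zero pointwise. Bounded subsets of $C^1$ are precompact in $C^{1/2}$, so the convergence is uniform on them.
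\end{proof}

\subsection{Separation of the modes}

Several modes may resonate at once, and their values of $\ell$ may be commensurable or equal. The next lemma rules out cancellation between them. Its proof uses the theorem of Ax~\cite{Ax}: if $g_1,\dots,g_n$ are holomorphic on a domain of $\C$ and linearly independent over $\mathbb Q$ modulo constants, then $\C(g_1,\dots,g_n,e^{g_1},\dots,e^{g_n})$ has transcendence degree at least $n+1$ over $\C$.

\begin{lem}\label{lem:indep}
For $k=1,\dots,n$ let $L_k>0$, $c_k>0$ and $\beta_k\in\R\setminus\{0\}$ satisfy $|\beta_k|c_k^2<1/e$. Assume that the pairs $(L_k,\beta_kc_k^2)$ are distinct, and put $V_k(y)=\mathcal V_{\beta_k}(c_ke^{-iyL_k})$. If $Q$ is a polynomial and $Q(V_1(y),\dots,V_n(y))\to0$ as $y\to+\infty$, then $Q=0$.
\end{lem}

\begin{proof}
The function $Q(V_1,\dots,V_n)$ is an absolutely convergent sum $\sum_LQ_Le^{-iyL}$ over distinct $L\ge0$. Each $Q_L$ is the mean value of $e^{iyL}Q(V_1,\dots,V_n)$ on $(0,\infty)$, so it is zero. We may therefore replace $-iy$ by a complex variable $u$ with $\Re u<0$, and $Q$ vanishes on the functions $\mathcal V_{\beta_k}(c_ke^{L_ku})$. Their squares are nonzero constant multiples of
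\[
 \Theta_k(u)=\Theta(X_k(u)),\qquad X_k(u)=\beta_kc_k^2e^{2L_ku}.
\]
It suffices to prove that $\Theta_1,\dots,\Theta_n$ are algebraically independent.

We first show that they are linearly independent. Let $\varphi:\R\to(0,\infty)$ be the increasing real-analytic function defined by $\varphi(t)-1-\log\varphi(t)=t^2$. Then $\Theta(e^{-1-t^2})=\varphi(-t)$ for $t>0$. The odd part of $\varphi$ is asymptotic to $t^2/2$ as $t\to+\infty$, so it is not a polynomial. Hence infinitely many odd Taylor coefficients of $\varphi$ at $0$ are nonzero.

Suppose $\sum m_k\Theta_k=0$ is a nontrivial relation, and discard the indices with $m_k=0$. The relation persists in the largest left half-plane on which all $|X_k|<1/e$. On the boundary of this half-plane there is a point $u_0$ for which the set $\mathcal I=\{k:X_k(u_0)=1/e\}$ is nonempty. The $L_k$ with $k\in\mathcal I$ are distinct, because for these indices $L_k$ determines $\beta_kc_k^2$. Put $u=u_0-t^2$ with $t>0$ small. For $k\notin\mathcal I$ the function $\Theta_k$ is holomorphic at $u_0$ and contributes only even powers of $t$. For $k\in\mathcal I$ it equals $\varphi(-\sqrt{2L_k}\,t)$. Comparing odd powers gives $\sum_{k\in\mathcal I}m_kL_k^{j/2}=0$ for infinitely many $j$. This is impossible, since the term with the largest $L_k$ dominates.

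Now let $g_k=\Theta_k+2L_ku+\log(\beta_kc_k^2)$, with any value of the logarithm, so that $e^{g_k}=\Theta_k$. Suppose $\sum m_kg_k$ is constant. Since $\Theta_k\to0$ as $u\to-\infty$, we get $\sum m_kL_k=0$ and then $\sum m_k\Theta_k=0$. So all $m_k$ vanish, and the theorem of Ax applies. The field it refers to is contained in $\C(u,\Theta_1,\dots,\Theta_n)$. Hence $u,\Theta_1,\dots,\Theta_n$ are algebraically independent.
\end{proof}

On $Z_\kappa$ define the weight
\begin{equation}\label{eq:rho}
 \rho=\frac{p_1q}{|h'|}\,\frac{\bar\chi-\eta\chi(0)}{4\eta\ell}.
\end{equation}
It is positive, because $\bar\chi\ge\chi(0)>0$ and $\eta<1$.

\begin{prop}\label{prop:level}
Let two samples satisfy (A1) and $H=\tilde H$. If $\kappa$ is admissible for both, then, as measures on $\R^3$,
\begin{equation}\label{eq:level}
 \sum_{\omega\in Z_\kappa}\rho\,\delta_{(\ell,\alpha,r)}=\sum_{\omega\in\tilde Z_\kappa}\tilde\rho\,\delta_{(\tilde\ell,\tilde\alpha,\tilde r)} .
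\end{equation}
\end{prop}

\begin{proof}
Let $s=iy$ and $w_\pm=e^{-\kappa\pm i\zeta/y}$ with $\zeta>0$ large. By Proposition~\ref{prop:res} we have $N=O(\log y)$. So Proposition~\ref{prop:est} applies for large $y$, and the error in~\eqref{eq:main} tends to zero. We also have $s^2(M_0(s,w_+)-M_0(s,w_-))=O(1/y)$. In $D$ and $\gamma$ we may replace $w_\pm$ by $e^{-\kappa}$, at a cost of $O(N/y)$. Now apply~\eqref{eq:res} with $\zeta$ and with $-\zeta$, and use $e^{-\kappa}\ell^2=1/\eta$ on $Z_\kappa$. The result is
\begin{equation}\label{eq:jump}
 s^2\big(M(s,w_+)-M(s,w_-)\big)=\mathrm{const}+2\pi i\sum_{\omega\in Z_\kappa}\rho\,\frac{1-4\eta V}{1-\beta V^2}+o(1).
\end{equation}
If $\zeta>2C_0e^\kappa$ and $y$ is large, the left side is the same for both samples by Proposition~\ref{prop:two}.

Since $\eta=e^\kappa\ell^{-2}$ on $Z_\kappa$, the fraction in~\eqref{eq:jump} depends on the mode only through the triple $(\ell,\alpha,r)$. List the distinct triples that occur in either sample. The pair assigned to a triple in Lemma~\ref{lem:indep} is
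\[
 \big(\ell,\ e^\kappa\ell^{-3}\alpha\,e^{2r-|\alpha|\zeta}\big).
\]
Two distinct triples give the same pair for at most one value of $\zeta$, so we can choose $\zeta$ to make all pairs distinct. Subtract the two versions of~\eqref{eq:jump} and clear the denominators, which are bounded. By Lemma~\ref{lem:indep}, the resulting relation holds with the $V$'s treated as independent variables. Each fraction is a nonconstant function of its own variable. So the total weight of each triple is the same in both samples.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
Almost every $\kappa$ is admissible for both samples and is such that $\eta'\ne0$ on $Z_\kappa$ and $\tilde\eta'\ne0$ on $\tilde Z_\kappa$. For such $\kappa$ we have $\alpha\ne\ell$ and $r\ne0$ by~\eqref{eq:abr}. The triple $(\ell,\alpha,r)$ then determines
\[
 \eta=e^\kappa\ell^{-2},\qquad\tau_1=\frac{\alpha-\ell}r .
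\]
It also determines the second factor in~\eqref{eq:rho}. By~\eqref{eq:level}, the sum
\[
 \sum_{\omega\in Z_\kappa}\Psi(\ell,\tau_1,\eta)\frac{p_1q}{|h'|}
\]
is the same for both samples. Since $h'\ne0$ almost everywhere, the area formula shows that its integral over $\kappa\in\R$ is the left side of~\eqref{eq:law}. The same holds for the second sample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labeled}]
(a) By (A1) the monotone function $\ell$ is one-to-one. The weights in~\eqref{eq:level} are positive, so $Z_\kappa=\tilde Z_\kappa$ for almost every $\kappa$. Hence every interval on which $h$ or $\tilde h$ is nonconstant contains a point where $h=\tilde h$. By continuity, $h=\tilde h$ on the open set $U=\{h'\ne0\}\cup\{\tilde h'\ne0\}$. Thus $h'=\tilde h'$ on $U$, and trivially also off $U$. If $U$ is nonempty, we conclude that $h=\tilde h$ on $\Omega$.

If $U$ is empty, then $h$ and $\tilde h$ are constants. For nonreal $w$, let $s\to+\infty$ in~\eqref{eq:main}. The right side tends to
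\[
 \Phi(w)=-\frac{w}{4(1-e^hw)}\int_\Omega p_1q\,\ell\,\big(\eta\chi(0)-e^hw\bar\chi\big)\dd\omega .
\]
This rational function has exactly one finite pole, a simple one at $e^{-h}$. By Proposition~\ref{prop:two} and the bound on $\partial_wM_0$, the difference $(\Phi-\tilde\Phi)(w)-(\Phi-\tilde\Phi)(\bar w)$ is bounded on bounded sets of nonreal $w$. So the poles of $\Phi$ and $\tilde\Phi$ coincide, and again $h=\tilde h$. In both cases $\eta=\tilde\eta$.

(b) By (a), both samples satisfy (A2), so~\eqref{eq:law} holds. Apply it to $\Psi=\psi(\ell_1)$ and to $\Psi=\tau_1\psi(\ell_1)$, with $\psi$ an arbitrary continuous function. Since $\ell_1$ is one-to-one, this gives $p_1q=\tilde p_1\tilde q$ and $\tau_1=\tilde\tau_1$.

(c) Now $p_1=\tilde p_1$, $q=\tilde q$ and $\theta=\tilde\theta$, so Proposition~\ref{prop:est}(b) applies. Let $\kappa$ be admissible, and take $(s,w)$ as in~\eqref{eq:path} with $|\zeta|$ large. By Proposition~\ref{prop:two}, the double integral in~\eqref{eq:diff} tends to zero. As before we replace $w$ by $e^{-\kappa}$ in $D$ and $\gamma$.

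The kernel $\CalA-\tilde\CalA$ is of class $C^2$. So \eqref{eq:res} can be applied in $\omega'$, with an error that tends to zero in $C^1$ as a function of $\omega$, and then it can be applied in $\omega$. Let $\omega_1,\dots,\omega_n$ be the points of $Z_\kappa$ with $\alpha\zeta>0$, and write $\eta_k,\beta_k,V_k$ for the values there. We find that
\begin{equation}\label{eq:quad}
 C+\sum_k\frac{C_k+C_k'V_k}{1-\beta_kV_k^2}+\sum_{k,l}C_{kl}\frac{1-4\eta_kV_k}{(1-\beta_kV_k^2)(1-\beta_lV_l^2)}\longrightarrow0,
\end{equation}
with coefficients independent of $y$. None of $p_1$, $1-\eta$, $\theta$, $\gamma$ vanishes on $Z_\kappa$, so $C_{kk}$ is a nonzero multiple of $(\CalA-\tilde\CalA)(\omega_k,\omega_k)$.

The numbers $\ell(\omega_k)$ are distinct. By Lemma~\ref{lem:indep}, the left side of~\eqref{eq:quad} vanishes identically as a rational function of $V_1,\dots,V_n$. Only the term containing $C_{kk}$ can have a double pole in $V_k$. It does have one unless $C_{kk}=0$, because its numerator cancels at most one of the two zeros of $1-\beta_kV_k^2$. Hence $C_{kk}=0$.

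Using both signs of $\zeta$, we get $\CalA(\omega,\omega)=\tilde\CalA(\omega,\omega)$ on every admissible level set. By (A2) the union of these sets is dense in $\Omega$, so the equality holds everywhere. On the diagonal, $\CalA$ is a universal positive constant times $\sigma_2p_2$. Therefore
\[
 \frac{\sigma_2}{\big(\int_\Omega\sigma_2\xi_2\dd\omega\big)^{1/2}}=\frac{\tilde\sigma_2}{\big(\int_\Omega\tilde\sigma_2\xi_2\dd\omega\big)^{1/2}} .
\]
Multiplying by $\xi_2$ and integrating shows that the two denominators are equal. Thus $\sigma_2=\tilde\sigma_2$.
\end{proof}

\section{Conclusion}

In the model of~\cite{HCRM} with a finite substrate, one surface temperature trace separates the interface from the bulk. Under (A1)--(A2), the relaxation times and the velocities of the film, which are usually supplied to the fit, are themselves determined by the data. No source resolved in direction or phonon frequency is needed, and periodic heating over any interval of modulation frequencies can replace the time trace.

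These are uniqueness results for exact data. The proof passes through analytic continuation to infinitely many sheets and gives no stability estimate. It also uses the reflecting surface, the finite thickness of the substrate, the lower bound on the velocities and the condition $0<\eta<1$. We leave open the cases of velocities that vanish at the zone edge, a semi-infinite substrate, and interfaces that convert one mode into another.

\end{document}
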